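\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{\Alph{assump}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sid}{\v{S}id\'ak}

\begin{document}

\title{\Sid's Inequality for Student's $t$-Tests\\ under Arbitrary Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \Sid{} correction is routinely applied to two-sided $t$-tests on correlated outcomes. However, \Sid's theorem does not cover the usual situation, in which every outcome is divided by its own sample standard deviation. A proof for this situation was published in 1967 and later found to be wrong, and the inequality has since been established only for special correlation matrices. We prove it for every correlation matrix, every number of outcomes and all critical values, provided that there are at least three observations. The idea is to split the residuals into independent pieces and to remove the correlation two pieces at a time, without estimating it. The result holds for all $t$- and $F$-tests in the Gaussian linear model with at least two error degrees of freedom. With one error degree of freedom it fails for every $F$-test of two or more restrictions; only the $t$-test with one degree of freedom is left undecided. The main step, which is of separate interest, is that the diagonal of a Wishart matrix with at least two degrees of freedom is positively upper orthant dependent.
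\end{abstract}

\section{Introduction}

Most studies record several outcomes on each unit. A clinical trial follows several endpoints per patient, an expression study measures thousands of genes per sample, and an investor observes the returns of many funds each month. The outcomes have different scales and unknown correlations. The standard analysis computes one $t$-statistic per outcome and then adjusts for multiplicity.

We start from the simplest model. Let $X_1,\ldots,X_n$ be independent $N_p(\mu,\Sigma)$ vectors, and consider
\begin{equation}\label{hypo}
H_{0j}:\mu_j=0\quad\text{versus}\quad H_{1j}:\mu_j\ne0,\qquad j=1,\ldots,p.
\end{equation}
The \Sid{} correction tests each hypothesis at level $1-(1-\alpha)^{1/p}$. For independent outcomes with all hypotheses true, its familywise error rate (FWER) equals $\alpha$. The question whether independence is the worst case goes back to \cite{dunn}. For known variances, \cite{sidak67} and \cite{khatri} give a positive answer: every centered Gaussian vector $(G_1,\ldots,G_p)$ satisfies
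\begin{equation}\label{classical}
\PP(|G_j|\le c_j\text{ for all }j)\ge\prod_{j=1}^p\PP(|G_j|\le c_j),\qquad c_1,\ldots,c_p\ge0.
\end{equation}
\cite{royen} extends \eqref{classical} to symmetric convex sets, which is the Gaussian correlation inequality.

Recent work shows that other procedures calibrated under independence need not behave so well. \cite{dobriban} shows that the Benjamini--Hochberg procedure can exceed its nominal level for correlated two-sided Gaussian tests, and \cite{lei} shows that the ratio of actual to nominal level is unbounded. \cite{wei} gives upper bounds that do not depend on $p$, and \cite{zhang} proves the two-sided Gaussian Simes inequality at small levels in each fixed dimension. These papers concern step-up procedures. We return to the older question for $t$-statistics.

\subsection{Separately Estimated Variances}

Let $\bar X_j$ and $s_j^2$ be the sample mean and variance of outcome $j$, and put $t_j=\sqrt n(\bar X_j-\mu_j)/s_j$. The inequality needed in practice is
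\begin{equation}\label{conj}
\PP(|t_j|\le c_j\text{ for all }j)\ge\prod_{j=1}^p\PP(|t_j|\le c_j).
\end{equation}
If all statistics shared one denominator, or had independent denominators, \eqref{conj} would follow quickly from \eqref{classical}. Here the denominators come from the diagonal of a Wishart matrix, and acceptance requires all of them to be \emph{large}. The acceptance region is not convex in the data. The results of \cite{khatri} and \cite{royen} for general $\Sigma$ bound the probability that all sample variances are \emph{small}, which is the wrong orthant.

\cite{halperin} proves \eqref{conj} for $p=2$. \cite{scott} claims it for every $\Sigma$, on the basis of the inequality
\begin{equation}\label{scott}
\PP(|G_j|\ge c_j\text{ for all }j)\ge\prod_{j=1}^p\PP(|G_j|\ge c_j).
\end{equation}
But \eqref{scott} is false already for $p=3$; see \cite{sidak71,sidak75}. The positive results impose structure under which \eqref{scott} does hold. \cite{khatri} and \cite{sidak71} treat one-factor correlations. \cite{jogdeo} uses association. \cite{karlin} treat matrices whose partial correlations become nonnegative after changing the signs of some outcomes. \cite{tong} surveys the early work. To our knowledge, \eqref{conj} has remained open for general $\Sigma$ at every sample size.

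\subsection{Main Results and Contributions}

We prove \eqref{conj} for all $n\ge3$, all $p$, all $\Sigma$ and all critical values. More generally, Theorem~\ref{thm:sidak} covers $F$-statistics with $q\ge1$ numerator and $\nu\ge2$ denominator degrees of freedom in the multivariate linear model. Hence the \Sid{} procedure and its step-down version control the FWER in finite samples. Theorem~\ref{thm:fail} shows that they do not when $\nu=1$ and $q\ge2$. We do not decide the remaining pair $(q,\nu)=(1,1)$, which is \eqref{conj} with $n=2$.

The main step is that \eqref{scott}, although false for one squared Gaussian vector, becomes true for a sum of two or more (Theorem~\ref{thm:wishart}).

The case $n=2$ recalls an idea of \cite{yangdu}, who study the false discovery rate in dynamic factor models. They split the sample into two halves, multiply the two estimates of each mean, and use the sign symmetry of this product in place of any estimate of its variance. Section~\ref{sec:split} shows that the same symmetry gives one case of \eqref{conj} by counting sign patterns. For the main result we use the rotation symmetry of two independent residual vectors, and count polynomials instead. This handles even $\nu$. For odd $\nu$ one piece has no partner, and we construct a change of measure under which the positive and negative cross products cancel exactly. The tools for these two steps come from other fields and are credited in Remarks~\ref{rmk:plank} and~\ref{rmk:boole}.

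\subsection{Organization of the Paper}

Section~\ref{sec:method} describes the procedures and the splitting argument. Section~\ref{sec:theory} states the results, Section~\ref{sec:ext} treats unequal covariance matrices and time series, and Section~\ref{sec:conc} concludes. The proofs are in the appendices.

We use the following notation. Squares of vectors and inequalities between vectors are taken coordinatewise. A correlation matrix $R$ may be singular unless stated otherwise. Its principal submatrix on an index set $S$ is $R_S$, with $\det R_\emptyset=1$. We write $x_+=\max(x,0)$, and $N$ denotes a standard normal variable.

\section{Methodology}\label{sec:method}

\subsection{Test Statistics and Procedures}

\begin{assump}\label{ass:A}
The $n\times p$ data matrix equals $M\Theta+\mathcal E$. The design $M$ is a fixed $n\times r$ matrix of rank $r<n$, and $\Theta=(\theta_1,\ldots,\theta_p)$ is unknown. The rows of $\mathcal E$ are independent $N_p(0,\Sigma)$ vectors, where $\Sigma$ has positive diagonal entries $\sigma_j^2$ and correlation matrix $R$.
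\end{assump}

Fix a $q\times r$ matrix $C$ of rank $q$, and consider $H_{0j}:C\theta_j=0$. This includes \eqref{hypo}, the two-sample problem, the analysis of variance, and tests of intercepts given observed factors. Let $\nu=n-r$, and let $\hat\theta_j$ and $\mathrm{RSS}_j$ be the least squares estimator and residual sum of squares for outcome $j$. Define
\[
A_j=\frac{(\hat\theta_j-\theta_j)^\top C^\top\{C(M^\top M)^{-1}C^\top\}^{-1}C(\hat\theta_j-\theta_j)}{\sigma_j^2},\qquad
Q_j=\frac{\mathrm{RSS}_j}{\sigma_j^2},\qquad F_j=\frac{A_j/q}{Q_j/\nu}.
\]
Each $F_j$ has the $F_{q,\nu}$ distribution, and under $H_{0j}$ it is the usual test statistic. For $q=1$ we have $F_j=t_j^2$, where $t_j$ has the sign of $C(\hat\theta_j-\theta_j)$.

The variables $A_j$ and $Q_j$ are the squared lengths of the projections of the $j$th standardized error column onto two orthogonal subspaces of $\RR^n$. These subspaces do not depend on $j$. Choosing orthonormal bases for them gives
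\begin{equation}\label{canon}
A=Z_1^2+\cdots+Z_q^2,\qquad Q=U_1^2+\cdots+U_\nu^2,
\end{equation}
where $Z_1,\ldots,Z_q,U_1,\ldots,U_\nu$ are independent $N_p(0,R)$ vectors.

Let $P_j$ be the usual $p$-value for $H_{0j}$, and let $P_{(1)}\le\cdots\le P_{(p)}$ be the ordered values. Put $\alpha_k=1-(1-\alpha)^{1/k}$. The \emph{\Sid{} procedure} rejects $H_{0j}$ if $P_j\le\alpha_p$. The \emph{Holm--\Sid{} procedure} \citep{holm} goes through the ordered $p$-values and rejects as long as $P_{(i)}\le\alpha_{p-i+1}$.

\subsection{Decoupling via Sample-splitting}\label{sec:split}

Take $n=2$ and $\mu=0$ in \eqref{conj}. Then $t_j=(X_{1j}+X_{2j})/|X_{1j}-X_{2j}|$, so $|t_j|\le1$ exactly when the product $X_{1j}X_{2j}$ of the two halves is nonpositive. Let $\pi_s$ be the probability that $X_1$ has sign pattern $s\in\{-1,1\}^p$. By symmetry $\pi_{-s}=\pi_s$, and the Cauchy--Schwarz inequality gives
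\begin{equation}\label{collision}
\PP(|t_j|\le1\text{ for all }j)=\sum_s\pi_s\pi_{-s}=\sum_s\pi_s^2\ge2^{-p}.
\end{equation}
This is \eqref{conj} with all $c_j=1$. The unknown correlation has been replaced by a count that does not depend on it.

We use a different count for the residuals. The pair $(U_1,U_2)$ is invariant under rotations, that is, under multiplication of $U_1+iU_2$ by $e^{i\vartheta}$. This symmetry splits the polynomials in $U_1+iU_2$ into orthogonal spaces according to degree, and the dimensions of these spaces supply the count.

To combine the pieces, write $V\succeq V'$ if $\PP(V\ge x)\ge\PP(V'\ge x)$ for all $x\in\RR^p$. If $V\succeq V'$, $Y$ is independent of $(V,V')$ and $g$ is measurable, conditioning on $Y$ gives
\begin{equation}\label{cond}
\PP\{V\ge g(Y)\}\ge\PP\{V'\ge g(Y)\}.
\end{equation}
In particular, $\succeq$ is preserved when an independent vector is added to both sides. With $W_1,\ldots,W_\nu$ independent $N_p(0,I)$ vectors, the proof has three steps.

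\medskip
\noindent\textbf{Step I: The first pair.} Replace $U_1^2+U_2^2$ by $W_1^2+W_2^2$.

\smallskip
\noindent\textbf{Step II: The other residuals.} For $k\ge3$, pair $U_k$ with $W_1$ and replace $U_k^2+W_1^2$ by $W_k^2+W_1^2$.

\smallskip
\noindent\textbf{Step III: The numerators.} Decouple $Z_1,\ldots,Z_q$ by \eqref{classical}.

\medskip
\noindent We show that none of these steps increases the probability that all tests accept.

\section{Theoretical Results}\label{sec:theory}

\subsection{A New Inequality for Sample Variances}

The coordinates of $(W_1^2+W_2^2)/2$ are independent standard exponential variables. Steps I and II therefore amount to the next two propositions.

\begin{prop}\label{prop:complex}
Let $z\in\CC^d$ have density $\pi^{-d}e^{-|z|^2}$, let $v_1,\ldots,v_p\in\CC^d$ be unit vectors, and let $a\in[0,\infty)^p$. Then
\begin{equation}\label{plank}
\PP(|v_j^*z|^2\ge a_j\text{ for all }j)\ge e^{-(a_1+\cdots+a_p)}.
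\end{equation}
In particular, if $U_1,U_2$ are independent $N_p(0,R)$ vectors for a correlation matrix $R$, then $\PP(U_1^2+U_2^2\ge2a)\ge e^{-(a_1+\cdots+a_p)}$.
\end{prop}

\begin{rmk}\label{rmk:plank}
Inequality \eqref{plank} strengthens the complex plank theorem of \cite{ball}, which states that if $\sum_ja_j=1$, some unit vector $u$ satisfies $|v_j^*u|^2\ge a_j$ for all $j$. Indeed, let $\rho$ be the smallest norm of a vector satisfying these constraints. Then \eqref{plank} gives $\PP(|z|^2\ge\lambda\rho^2)\ge e^{-\lambda}$, and letting $\lambda\to\infty$ gives $\rho\le1$. Products of powers of linear forms are used for plank problems by \cite{glazyrin}, and complex Gaussian norms of such products by \cite{arias}. The function $h_k$ in our proof is a partial Bergman density. Its decay near the prescribed zero set is familiar in complex geometry; see \cite{ross}.
\end{rmk}

\begin{prop}\label{prop:mixed}
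Let $U\sim N_p(0,R)$ and $W\sim N_p(0,I)$ be independent, where $R$ is a correlation matrix. For every $a\in[0,\infty)^p$,
\[
\PP(U^2+W^2\ge2a)\ge e^{-(a_1+\cdots+a_p)}.
\]
\end{prop}

\begin{rmk}\label{rmk:boole}
The proof uses a multivariate form of Boole's measure-preserving transformation. In one dimension these maps are classical \citep{letac}, and the case of a single pole at the origin is closely related to the identity of \cite{pillai}. Weighted sums over the critical points of a product of linear forms appear in the solution of the polarization problem by \cite{martinez}. As we recall it, \cite{ouimet} combine such sums with Jensen's inequality to prove the Gaussian product inequality $\EE\prod_j|G_j|^{\gamma_j}\ge\prod_j\EE|G_j|^{\gamma_j}$ for $\gamma_j>0$. We claim no novelty for that mechanism, and we prove all that we need of it. What we add is to let the number of poles grow, so that the limit yields an orthant probability. The limiting map $\sqrt{\zeta^2-2a}$ is that of the monotone central limit theorem \citep{muraki}.
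\end{rmk}

\begin{thm}\label{thm:wishart}
Let $\nu\ge2$, let $U_1,\ldots,U_\nu$ be independent $N_p(0,R)$ vectors for a correlation matrix $R$, and put $Q=U_1^2+\cdots+U_\nu^2$. Then
\begin{equation}\label{orthant}
\PP(Q_j\ge x_j\text{ for all }j)\ge\prod_{j=1}^p\PP(\chi^2_\nu\ge x_j),\qquad x\in\RR^p.
\end{equation}
Consequently, $\EE\prod_jf_j(Q_j)\ge\prod_j\EE f_j(Q_j)$ for all nonnegative nondecreasing functions $f_j$.
\end{thm}

\begin{rmk}
The condition $\nu\ge2$ is necessary, since \eqref{scott} is false. For example, take jointly Gaussian standard normal variables with $G_1+G_2+G_3=0$. If all $|G_j|\ge c$, then some $|G_j|\ge2c$. The left side of \eqref{scott} is therefore at most $e^{-\{2+o(1)\}c^2}$ as $c\to\infty$, while the right side is $e^{-\{3/2+o(1)\}c^2}$.
\end{rmk}

\subsection{FWER Control Theory}

Our main result is the following.

\begin{thm}\label{thm:sidak}
Suppose that Assumption~\ref{ass:A} holds and $\nu\ge2$. For all $p\ge1$, $q\ge1$ and $c_1,\ldots,c_p>0$,
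\begin{equation}\label{main}
\PP(F_j\le c_j\text{ for all }j)\ge\prod_{j=1}^p\PP(F_j\le c_j).
\end{equation}
In particular, \eqref{conj} holds for every $n\ge3$. If $q=1$ and all entries of $R$ are nonnegative, then also $\PP(t_j\le c_j\text{ for all }j)\ge\prod_j\PP(t_j\le c_j)$.
\end{thm}

\begin{cor}\label{cor:fwer}
Under Assumption~\ref{ass:A} with $\nu\ge2$, the \Sid{} and Holm--\Sid{} procedures have FWER at most $\alpha$ for every $\Theta$ and $\Sigma$.
\end{cor}

\begin{rmk}
Equality holds in \eqref{main} when $R=I$. Thus the \Sid{} critical value is exactly the smallest common critical value that is valid for every $\Sigma$. In the one-sample problem, let $c$ be the upper $\alpha_p/2$ quantile of Student's distribution with $n-1\ge2$ degrees of freedom. The intervals $\bar X_j\pm cs_j/\sqrt n$ then have simultaneous coverage whose minimum over $\Sigma$ is $1-\alpha$.
\end{rmk}

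\subsection{The Case of One Degree of Freedom}

\begin{thm}\label{thm:fail}
Let $\nu=1$, $q\ge2$, $p=6$ and $0<\alpha\le0.1$. There is a positive definite correlation matrix $R$ for which, when all hypotheses are true, both procedures have FWER strictly greater than $\alpha$. In particular, \eqref{main} fails with equal critical values.
\end{thm}

\begin{rmk}
For $q=\nu=1$ we have neither a proof nor a counterexample, apart from the special case \eqref{collision}. A proof would have to use the dependence among the numerators, because \eqref{orthant} is not available.
\end{rmk}

\section{Extension}\label{sec:ext}

\subsection{Heterogeneous Covariance Matrices}

Consider two independent samples of sizes $n_1$ and $n_2$ from $N_p(\mu_1,\Sigma_1)$ and $N_p(\mu_2,\Sigma_2)$. The two covariance matrices have positive diagonals and are otherwise unrelated. The Welch statistics are
\[
T_j=\frac{\bar X_{1j}-\bar X_{2j}-(\mu_{1j}-\mu_{2j})}{(s_{1j}^2/n_1+s_{2j}^2/n_2)^{1/2}}.
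\]

\begin{cor}\label{cor:welch}
If $n_1,n_2\ge3$, then $\PP(|T_j|\le c_j\text{ for all }j)\ge\prod_j\PP(|T_j|\le c_j)$ for all constants $c_j>0$.
\end{cor}

By \cite{mickey}, each factor is at least the corresponding probability for Student's distribution with $\min(n_1,n_2)-1$ degrees of freedom. \Sid{} intervals based on that distribution are therefore valid. The corollary does not cover estimated degrees of freedom.

\subsection{Serially Dependent Observations}

Let $X_1,\ldots,X_n$ be a $p$-dimensional time series with mean $\mu$, where $p$ is fixed. Following \cite{ibragimov} and \cite{yangdu}, we split it in chronological order. Let $Y_1,\ldots,Y_K$ be the means of $K$ consecutive blocks of length $b=\lfloor n/K\rfloor$, with $K$ fixed.

\begin{assump}\label{ass:B}
As $n\to\infty$, the vectors $\sqrt b\,(Y_k-\mu)$, $1\le k\le K$, converge jointly in law to independent $N_p(0,\Omega)$ vectors, where $\Omega$ has a positive diagonal.
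\end{assump}

This holds whenever the partial sums satisfy the usual invariance principle with positive long-run variances.

\begin{cor}\label{cor:ts}
Suppose that Assumption~\ref{ass:B} holds and $K\ge3$. The \Sid{} intervals computed by treating $Y_1,\ldots,Y_K$ as a normal sample have limiting simultaneous coverage at least $1-\alpha$.
\end{cor}

No consistent estimator of $\Omega$ is needed, and $K$ may be much smaller than $p$.

\section{Conclusions}\label{sec:conc}

Independence is the least favorable correlation structure for simultaneous $t$- and $F$-tests with at least two error degrees of freedom. Two questions remain.

First, does \eqref{conj} hold for $n=2$? This is the only pair $(q,\nu)$ not covered by Theorems~\ref{thm:sidak} and~\ref{thm:fail}.

Second, self-normalized statistics for time series have limiting denominators of the form $\sum_k\lambda_kU_k^2$. By Theorem~\ref{thm:wishart} and \eqref{cond}, a finite sum of this kind can be decoupled when every positive weight occurs at least twice. It would be useful to know which other weights are allowed.

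\appendix

\section{Proof of Proposition~\ref{prop:complex}}

Give the holomorphic polynomials on $\CC^d$ the inner product $\langle f,g\rangle=\EE f(z)\overline{g(z)}$. It is invariant under unitary changes of coordinates, and the monomials $z^\beta/\sqrt{\beta!}$ are orthonormal. Let $\mathcal H_m$ be the space of homogeneous polynomials of degree $m$, so that
\begin{equation}\label{hilbert}
\sum_{m\ge0}u^m\dim\mathcal H_m=(1-u)^{-d},\qquad0\le u<1.
\end{equation}
For a subspace $E\subset\mathcal H_m$ with orthonormal basis $(f_i)$, put
\[
K_E(z)=\sum_i|f_i(z)|^2=\sup\{|f(z)|^2:f\in E,\ \|f\|\le1\}.
\]
The second expression follows from the Cauchy--Schwarz inequality. It shows that $K_E$ does not depend on the basis and increases with $E$. For $f\in\mathcal H_m$ with $\|f\|=1$ and an integer $k\ge1$, homogeneity and a change of scale give
\begin{equation}\label{scale}
\EE\big\{|f(\sqrt k\,z)|^2e^{-k|z|^2}\big\}=\frac{k^m}{\pi^d}\int_{\CC^d}|f(z)|^2e^{-(k+1)|z|^2}\,dz=\frac{k^m}{(k+1)^{m+d}}.
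\end{equation}

Write $\ell_j(z)=v_j^*z$, $m_j=\lceil ka_j\rceil$, $L=\sum_jm_j$ and $P=\prod_j\ell_j^{m_j}$. For $m\ge L$, let $E_m=P\,\mathcal H_{m-L}\subset\mathcal H_m$, and define
\[
h_k(z)=e^{-k|z|^2}\sum_{m\ge L}K_{E_m}(\sqrt k\,z).
\]
We compute the mean of $h_k$ and then bound it pointwise.

Multiplication by $P$ is injective, so $\dim E_m=\dim\mathcal H_{m-L}$, whatever the vectors $v_j$ are. By \eqref{scale}, and by \eqref{hilbert} with $u=k/(k+1)$,
\begin{equation}\label{mean}
\EE h_k(z)=\sum_{m\ge L}\frac{k^m\dim\mathcal H_{m-L}}{(k+1)^{m+d}}=\Big(\frac k{k+1}\Big)^L\longrightarrow e^{-\sum_ja_j}\qquad(k\to\infty).
\end{equation}

Now fix $j$ and choose unitary coordinates in which $\ell_j(z)=z_1$. The space $E_m$ is contained in the span of the monomials $z^\beta$ of degree $m$ with $\beta_1\ge m_j$. Hence
\[
h_k(z)\le e^{-k|z|^2}\sum_{\beta:\,\beta_1\ge m_j}\ \prod_{i=1}^d\frac{(k|z_i|^2)^{\beta_i}}{\beta_i!}
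=e^{-k|\ell_j(z)|^2}\sum_{s\ge m_j}\frac{(k|\ell_j(z)|^2)^s}{s!}.
\]
The right side is the probability that a Poisson variable with mean $k|\ell_j(z)|^2$ is at least $ka_j$. Thus $0\le h_k\le1$ everywhere. By Chebyshev's inequality, $h_k(z)\to0$ whenever $|\ell_j(z)|^2<a_j$ for some $j$. Dominated convergence on that set gives
\[
\limsup_{k\to\infty}\EE h_k(z)\le\PP(|\ell_j(z)|^2\ge a_j\text{ for all }j).
\]
Together with \eqref{mean}, this proves \eqref{plank}.

For the last assertion, write $R_{jl}=v_j^\top v_l$ with unit vectors $v_j\in\RR^p$. Take $z=(\xi+i\eta)/\sqrt2$, where $\xi,\eta$ are independent $N_p(0,I)$ vectors. Then $2|v_j^*z|^2=(v_j^\top\xi)^2+(v_j^\top\eta)^2$, and the vector of these variables has the law of $U_1^2+U_2^2$. \qed

\section{Proof of Proposition~\ref{prop:mixed}}

Call $\psi$ a \emph{Boole function} if $\psi(x)=\sum_{s=1}^m\gamma_s/(x-b_s)$, where $m\ge0$, all $\gamma_s>0$, and the $b_s$ are distinct real numbers. Away from the poles, put
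\[
f_\psi(x)=\exp\{x\psi(x)-\psi(x)^2/2\}.
\]

\begin{lem}\label{lem:boole}
Let $R$ be a positive definite correlation matrix, let $G\sim N_p(0,R)$, and let $\psi_1,\ldots,\psi_p$ be Boole functions. Then $\EE\prod_jf_{\psi_j}(G_j)\ge1$.
\end{lem}

\begin{proof}
Write $\psi_j(x_j)=\sum_{s=1}^{m_j}\gamma_{js}/(x_j-b_{js})$, $\Psi(x)=(\psi_1(x_1),\ldots,\psi_p(x_p))^\top$ and
\[
T(x)=x-R\Psi(x).
\]

\emph{The preimages of a point.} The hyperplanes $x_j=b_{js}$ cut $\RR^p$ into $\prod_j(m_j+1)$ open boxes. Fix $w\in\RR^p$. On each box, the function
\[
\tfrac12(x-w)^\top R^{-1}(x-w)-\sum_{j,s}\gamma_{js}\log|x_j-b_{js}|
\]
is strictly convex and tends to $+\infty$ at the boundary and at infinity. Its gradient is $R^{-1}\{T(x)-w\}$. So each box contains exactly one solution of $T(x)=w$. Let $\mathcal X_w$ be the set of all solutions.

\emph{An orthogonality relation.} Put $e_{j0}=1$ and $e_{js}(x_j)=\sqrt{\gamma_{js}}/(x_j-b_{js})$ for $1\le s\le m_j$. Let $D(x,y)$ be the diagonal matrix with entries $D_j(x,y)=\sum_{s\ge1}e_{js}(x_j)e_{js}(y_j)$. Since $\psi_j(x_j)-\psi_j(y_j)=-(x_j-y_j)D_j(x,y)$, we have
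\begin{equation}\label{diff}
T(x)-T(y)=\{I+RD(x,y)\}(x-y).
\end{equation}
For a multi-index $\mathbf s\in\prod_j\{0,\ldots,m_j\}$, let $S(\mathbf s)=\{j:s_j\ne0\}$ and $e_{\mathbf s}(x)=\prod_je_{js_j}(x_j)$. Expansion in principal minors gives
\begin{equation}\label{minors}
\det\{I+RD(x,y)\}=\sum_{S}\det R_S\prod_{j\in S}D_j(x,y)=\sum_{\mathbf s}\det R_{S(\mathbf s)}\,e_{\mathbf s}(x)e_{\mathbf s}(y).
\end{equation}
In particular, the Jacobian of $T$ is $J(x)=\det\{I+RD(x,x)\}\ge1$. If $x$ and $y$ are distinct points of $\mathcal X_w$, then \eqref{diff} shows that the determinant in \eqref{minors} is zero. Therefore the matrix
\[
\Big(\{\det R_{S(\mathbf s)}/J(x)\}^{1/2}\,e_{\mathbf s}(x)\Big)_{x\in\mathcal X_w,\ \mathbf s}
\]
has orthonormal rows. It is square, so its columns are orthonormal too:
\[
\sum_{x\in\mathcal X_w}\frac{e_{\mathbf s}(x)e_{\mathbf s'}(x)}{J(x)}=\frac{\mathbf 1(\mathbf s=\mathbf s')}{\det R_{S(\mathbf s)}}.
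\]
Take first $\mathbf s=\mathbf s'=0$, and then multi-indices with one nonzero entry. As $\psi_j=\sum_{s\ge1}\sqrt{\gamma_{js}}\,e_{js}$ and $R_{jj}=1$, we obtain
\begin{equation}\label{sums}
\sum_{x\in\mathcal X_w}\frac1{J(x)}=1,\qquad
\sum_{x\in\mathcal X_w}\frac{\psi_j(x_j)\psi_l(x_l)}{J(x)}=\mathbf 1(j=l)\sum_s\gamma_{js}.
\end{equation}

\emph{Change of measure.} Let $\varphi_R$ be the $N_p(0,R)$ density, and set $\Lambda(dx)=\varphi_R(T(x))\,dx$. On each box, $T$ is a diffeomorphism onto $\RR^p$. Hence, for $g$ nonnegative or $\Lambda$-integrable,
\[
\int g\,d\Lambda=\int\varphi_R(w)\sum_{x\in\mathcal X_w}\frac{g(x)}{J(x)}\,dw.
\]
By \eqref{sums}, $\Lambda$ is a probability measure, each $\psi_j$ lies in $L^2(\Lambda)$, and $\int\psi_j\psi_l\,d\Lambda=0$ for $j\ne l$. Expanding the quadratic form gives
\[
\varphi_R(T(x))=\varphi_R(x)\exp\{x^\top\Psi(x)-\tfrac12\Psi(x)^\top R\Psi(x)\}.
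\]
Using $R_{jj}=1$ and then Jensen's inequality,
\[
\EE\prod_jf_{\psi_j}(G_j)=\int\exp\Big(\sum_{j<l}R_{jl}\psi_j\psi_l\Big)d\Lambda\ge\exp\Big(\sum_{j<l}R_{jl}\int\psi_j\psi_l\,d\Lambda\Big)=1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:limit}
For $a\ge0$, let $\kappa_a(x)=\PP(x^2+N^2\ge2a)$. There are Boole functions $\psi^{(k)}$ such that $0\le f_{\psi^{(k)}}\le e^a$ and $f_{\psi^{(k)}}\to e^a\kappa_a$ in the weak-$*$ topology of $L^\infty(\RR)$.
\end{lem}

\begin{proof}
For $a=0$, take $\psi^{(k)}=0$. Let $a>0$ and $\epsilon=a/k$. Let $B_k$ be the $k$-fold iterate of $x\mapsto x-\epsilon/x$, and put $\psi^{(k)}(x)=x-B_k(x)$.

To see that $\psi^{(k)}$ is a Boole function, suppose that $u(x)=x-\psi(x)$ for a Boole function $\psi$ with $m$ poles. On each of the $m+1$ intervals determined by the poles, $u$ increases from $-\infty$ to $\infty$ with $u'>0$. So $u$ has $m+1$ simple real zeros $y_0,\ldots,y_m$. It has no others, because its numerator has degree $m+1$. Thus $1/u(x)=\sum_i1/\{u'(y_i)(x-y_i)\}$, and $x-(u-\epsilon/u)=\psi+\epsilon/u$ is again a Boole function. The claim follows by induction from $\psi=0$.

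Since $(y-\epsilon/y)^2\ge y^2-2\epsilon$ for real $y\ne0$, we have $B_k(x)^2\ge x^2-2a$. Hence
\begin{equation}\label{bounded}
f_{\psi^{(k)}}(x)=e^{x^2/2}g_k(x)\le e^a,\qquad\text{where }g_k(x)=e^{-B_k(x)^2/2}.
\end{equation}

We identify the limit of $g_k$ from the upper half-plane $\mathbb H$. Fix $\zeta\in\mathbb H$, and put $\zeta_0=\zeta$ and $\zeta_{i+1}=\zeta_i-\epsilon/\zeta_i$. Then $\operatorname{Im}\zeta_{i+1}\ge\operatorname{Im}\zeta_i$ and $\zeta_{i+1}^2=\zeta_i^2-2\epsilon+\epsilon^2/\zeta_i^2$. So $B_k(\zeta)\in\mathbb H$ and
\[
|B_k(\zeta)^2-(\zeta^2-2a)|\le\frac{a^2}{k(\operatorname{Im}\zeta)^2}.
\]
The number $\zeta^2-2a$ lies in $\CC\setminus[0,\infty)$, where the square root with values in $\mathbb H$ is holomorphic. With this branch, $B_k(\zeta)\to B(\zeta):=\sqrt{\zeta^2-2a}$.

Let $H$ be the Poisson integral of $e^{-x^2/2}$. It is bounded and harmonic on $\mathbb H$ and continuous up to the real line. If $\xi$ is a standard Cauchy variable independent of $N$, then for $y>0$,
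\[
H(iy)=\EE e^{-y^2\xi^2/2}=\EE e^{iy\xi N}=\EE e^{-y|N|}=e^{y^2/2}\,\PP(|N|\ge y).
\]
The functions $H\circ B_k$ and $H\circ B$ are bounded and harmonic on $\mathbb H$. Each is therefore the Poisson integral of its almost everywhere boundary values. For $H\circ B_k$ these values are $g_k$. For $H\circ B$ they are
\[
g(x)=\begin{cases}e^{-(x^2-2a)/2},&x^2>2a,\\ H(i\sqrt{2a-x^2}),&x^2<2a.\end{cases}
\]
In both cases $g(x)=e^{a-x^2/2}\kappa_a(x)$.

The sequence $g_k$ is bounded in $L^\infty(\RR)$, and $H\circ B_k\to H\circ B$ pointwise on $\mathbb H$. Every weak-$*$ limit point of $g_k$ thus has the same Poisson integral as $g$, and so equals $g$ almost everywhere. Hence $g_k\to g$ weak-$*$. It follows that $f_{\psi^{(k)}}\to e^a\kappa_a$ against integrable functions of compact support. The bound \eqref{bounded} extends this to all of $L^1(\RR)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
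Suppose first that $R$ is positive definite. Let $\psi_j^{(k)}$ be the functions given by Lemma~\ref{lem:limit} for $a_j$. The products $\prod_jf_{\psi_j^{(k)}}(x_j)$ are uniformly bounded. By Fubini's theorem, they converge to $\prod_je^{a_j}\kappa_{a_j}(x_j)$ when integrated against $\prod_ju_j(x_j)$ with $u_j\in L^1(\RR)$. Such functions span a dense subspace of $L^1(\RR^p)$, so the convergence also holds against $\varphi_R$. Lemma~\ref{lem:boole} now gives
\[
\PP(U^2+W^2\ge2a)=\int\prod_j\kappa_{a_j}(x_j)\,\varphi_R(x)\,dx\ge e^{-\sum_ja_j}.
\]
For singular $R$, apply this to $(1-\delta)R+\delta I$ and let $\delta\downarrow0$. The inequality passes to the limit because each $\kappa_{a_j}$ is bounded and continuous.
\end{proof}

\section{Proofs of the Theorems and Corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:wishart}]
Let $W_1,\ldots,W_\nu$ be independent $N_p(0,I)$ vectors, independent of the $U_i$. Put
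\[
Q^{(k)}=\sum_{i\le k}W_i^2+\sum_{i>k}U_i^2.
\]
For $x\in\RR^p$ we have $\PP(W_1^2+W_2^2\ge x)=\exp\{-\sum_j(x_j)_+/2\}$. Propositions~\ref{prop:complex} and~\ref{prop:mixed}, with $a_j=(x_j)_+/2$, therefore give
\[
U_1^2+U_2^2\succeq W_1^2+W_2^2,\qquad W_1^2+U_k^2\succeq W_1^2+W_k^2\quad(3\le k\le\nu).
\]
In each relation, add the remaining $\nu-2$ summands, which are independent of both sides. By \eqref{cond},
\[
Q=Q^{(0)}\succeq Q^{(2)}\succeq Q^{(3)}\succeq\cdots\succeq Q^{(\nu)}.
\]
The coordinates of $Q^{(\nu)}$ are independent $\chi^2_\nu$ variables, which proves \eqref{orthant}.

For the last assertion, write $f_j(Q_j)=\int_0^\infty\mathbf 1\{f_j(Q_j)>u_j\}\,du_j$. Each set $\{f_j>u_j\}$ is empty or an upper half-line, and $Q_j$ has no atoms. Apply \eqref{orthant} and integrate over $u_1,\ldots,u_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sidak}]
Use \eqref{canon} and put $\lambda_j=qc_j/\nu$, so that $F_j\le c_j$ means $Q_j\ge A_j/\lambda_j$. Let $Q^*$ have independent $\chi^2_\nu$ coordinates and be independent of everything else. Since $A$ is independent of $Q$, Theorem~\ref{thm:wishart} and \eqref{cond} give
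\[
\PP(F_j\le c_j\text{ for all }j)\ge\PP\Big(\sum_{i=1}^qZ_{ij}^2\le\lambda_jQ_j^*\text{ for all }j\Big).
\]
Given $Q^*$ and $Z_2,\ldots,Z_q$, the last event is empty or a centered rectangle in $Z_1$. By \eqref{classical}, its probability does not increase when $Z_1$ is replaced by an independent $N_p(0,I)$ vector. Repeat this for $Z_2,\ldots,Z_q$. At the end the $p$ events are independent and have their original probabilities. This proves \eqref{main}.

For the one-sided statement, $t_j=Z_{1j}/\sqrt{Q_j/\nu}$. So $t_j\le c_j$ means $Q_j\ge\nu(Z_{1j})_+^2/c_j^2$, and we may again replace $Q$ by $Q^*$. The inequality of \cite{slepian} states that $\PP(Z_1\le y)\ge\prod_j\PP(N\le y_j)$ for all $y\in\RR^p$ when $R$ has nonnegative entries. Apply it conditionally on $Q^*$, and integrate over the independent coordinates of $Q^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fwer}]
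We follow \cite{holm}. Let $\mathcal I_0$ be the set of true hypotheses, with $p_0=|\mathcal I_0|\ge1$. The first true hypothesis in the ordering has rank $i\le p-p_0+1$. If either procedure makes a false rejection, then $\min_{j\in\mathcal I_0}P_j\le\alpha_{p-i+1}\le\alpha_{p_0}$. By Theorem~\ref{thm:sidak}, applied to the outcomes in $\mathcal I_0$, this event has probability at most $1-(1-\alpha_{p_0})^{p_0}=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $v_j=(\cos(j\pi/6),\sin(j\pi/6))^\top$ for $1\le j\le6$, and first take $R_{jl}=v_j^\top v_l$. In \eqref{canon} we may write $Z_{ij}=v_j^\top\xi_i$ and $U_{1j}=v_j^\top\eta$, where $\xi_1,\ldots,\xi_q,\eta$ are independent $N_2(0,I)$ vectors. Choose $c$ with $\PP(F_j>c)=\alpha_6$, and put $h=(qc)^{-1/2}$. Then $F_j\le c$ means $|v_j^\top\eta|\ge h\sqrt{A_j}$.

Let $\chi$ be the square root of a $\chi^2_q$ variable, and put $m=\EE\chi$ and $u=hm\sqrt{2/\pi}$. The average of $q\ge2$ independent squared normals is the conditional expectation, given their sum, of the average of the first two. Jensen's inequality gives $m/\sqrt q\ge\EE\sqrt{\chi_2^2/2}=\sqrt\pi/2$, that is,
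\begin{equation}\label{chi}
q/m^2\le4/\pi.
\end{equation}

\emph{The marginal level.} We have $\alpha_6=\PP(|N|<h\chi)$, with $N$ independent of $\chi$. For $y\ge0$,
\[
\sqrt{2/\pi}\,(y-y^3/6)\le\PP(|N|<y)\le\sqrt{2/\pi}\,y.
\]
Also $\EE\chi^3=(q+1)m$, and \eqref{chi} gives $h^2(q+1)\le3u^2$. Hence $u-u^3/2\le\alpha_6\le u$. These bounds hold for every $h$, and $\PP(|N|<h\chi)$ increases with $h$. So $u\ge0.02$ would imply $\alpha_6>0.0199$. Since $\alpha_6\le1-0.9^{1/6}<0.018$, we have $u<0.02$. Consequently,
\begin{equation}\label{target}
1-\alpha=(1-\alpha_6)^6\ge(1-u)^6\ge1-6u+15u^2-20u^3>1-6u+14.6u^2.
\end{equation}

\emph{The joint probability.} Let $j^*$ minimize $|v_j^\top\eta|$. Then $|v_{j^*}^\top\eta|=\rho\sin\delta$, where $\rho=|\eta|$ has density $ye^{-y^2/2}$ and $\delta$ is uniform on $[0,\pi/12]$ and independent of $\rho$. As $j^*$ depends only on $\eta$, the variable $\sqrt{A_{j^*}}$ has the law of $\chi$ and is independent of $\eta$. Call it $\chi$, and put $s=12h\chi/\pi$. Then
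\[
\PP(F_j\le c\text{ for all }j)\le\PP(\rho\delta\ge h\chi)=\EE(1-s/\rho)_+.
\]
Given $s$, the last expectation equals
\[
\int_s^\infty(y-s)e^{-y^2/2}dy=1-s\sqrt{\pi/2}+\int_0^s(s-y)e^{-y^2/2}dy\le1-s\sqrt{\pi/2}+s^2/2.
\]
Now $\sqrt{\pi/2}\,\EE s=6u$, and by \eqref{chi},
\[
\EE s^2/2=\frac{36u^2q}{\pi m^2}\le\frac{144}{\pi^2}u^2<14.6u^2.
\]
Comparison with \eqref{target} shows that $\PP(F_j\le c\text{ for all }j)<1-\alpha$. Both procedures make a rejection on the complementary event.

Finally, each $F_j$ has a continuous distribution, so this probability is continuous in $R$. The strict inequality therefore persists for $(1-\epsilon)R+\epsilon I$ with small $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:welch}]
The vector of numerators and the two vectors of sample variances are independent. Given the numerators and one variance vector, the event that all $|T_j|\le c_j$ is an upper orthant in the other variance vector. By Theorem~\ref{thm:wishart} and \eqref{cond}, we may replace each variance vector in turn by one with independent coordinates and the same marginals, without increasing the probability. Inequality \eqref{classical} then does the same for the numerators. The resulting probability is $\prod_j\PP(|T_j|\le c_j)$.
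\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ts}]
By Assumption~\ref{ass:B} and the continuous mapping theorem, the $p$ centered $t$-statistics converge jointly in law to those of a sample of size $K$ from $N_p(0,\Omega)$. The limits have continuous marginals, so the coverage probability converges. Its limit is at least $1-\alpha$ by Theorem~\ref{thm:sidak} with $q=1$ and $\nu=K-1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Arias-de-Reyna(1998)]{arias} Arias-de-Reyna, J. (1998). Gaussian variables, polynomials and permanents. \emph{Linear Algebra Appl.} 285, 107--114.
\bibitem[Ball(2001)]{ball} Ball, K. (2001). The complex plank problem. \emph{Bull. London Math. Soc.} 33, 433--442.
\bibitem[Dobriban(2026)]{dobriban} Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.
\bibitem[Dunn(1958)]{dunn} Dunn, O. J. (1958). Estimation of the means of dependent variables. \emph{Ann. Math. Statist.} 29, 1095--1111.
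\bibitem[Glazyrin et al.(2023)]{glazyrin} Glazyrin, A., Karasev, R., and Polyanskii, A. (2023). Covering by planks and avoiding zeros of polynomials. \emph{Int. Math. Res. Not.}
\bibitem[Halperin(1967)]{halperin} Halperin, M. (1967). An inequality on a bivariate Student's ``$t$'' distribution. \emph{J. Amer. Statist. Assoc.} 62, 603--606.
\bibitem[Holm(1979)]{holm} Holm, S. (1979). A simple sequentially rejective multiple test procedure. \emph{Scand. J. Statist.} 6, 65--70.
\bibitem[Ibragimov and M\"uller(2010)]{ibragimov} Ibragimov, R. and M\"uller, U. K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28, 453--468.
\bibitem[Jogdeo(1977)]{jogdeo} Jogdeo, K. (1977). Association and probability inequalities. \emph{Ann. Statist.} 5, 495--504.
\bibitem[Karlin and Rinott(1981)]{karlin} Karlin, S. and Rinott, Y. (1981). Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. \emph{Ann. Statist.} 9, 1035--1049.
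\bibitem[Khatri(1967)]{khatri} Khatri, C. G. (1967). On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. \emph{Ann. Math. Statist.} 38, 1853--1867.
\bibitem[Lei(2026)]{lei} Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.
\bibitem[Letac(1977)]{letac} Letac, G. (1977). Which functions preserve Cauchy laws? \emph{Proc. Amer. Math. Soc.} 67, 277--286.
\bibitem[Mart\'inez and Ortega-Moreno(2026)]{martinez} Mart\'inez, \'A. D. and Ortega-Moreno, O. (2026). A solution to the polarization problem. Preprint (cited from memory).
\bibitem[Mickey and Brown(1966)]{mickey} Mickey, M. R. and Brown, M. B. (1966). Bounds on the distribution functions of the Behrens--Fisher statistic. \emph{Ann. Math. Statist.} 37, 639--642.
\bibitem[Muraki(2001)]{muraki} Muraki, N. (2001). Monotonic independence, monotonic central limit theorem and monotonic law of small numbers. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 4, 39--58.
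\bibitem[Ouimet and Greaves(2026)]{ouimet} Ouimet, F. and Greaves, D. (2026). A proof of the strong Gaussian product inequality conjecture. Preprint (cited from memory).
\bibitem[Pillai and Meng(2016)]{pillai} Pillai, N. S. and Meng, X.-L. (2016). An unexpected encounter with Cauchy and L\'evy. \emph{Ann. Statist.} 44, 2089--2097.
\bibitem[Ross and Singer(2017)]{ross} Ross, J. and Singer, M. (2017). Asymptotics of partial density functions for divisors. \emph{J. Geom. Anal.} 27, 1803--1854.
\bibitem[Royen(2014)]{royen} Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 139--145.
\bibitem[Scott(1967)]{scott} Scott, A. (1967). A note on conservative confidence regions for the mean of a multivariate normal. \emph{Ann. Math. Statist.} 38, 278--280.
\bibitem[\v{S}id\'ak(1967)]{sidak67} \v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 626--633.
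\bibitem[\v{S}id\'ak(1971)]{sidak71} \v{S}id\'ak, Z. (1971). On probabilities of rectangles in multivariate Student distributions: their dependence on correlations. \emph{Ann. Math. Statist.} 42, 169--175.
\bibitem[\v{S}id\'ak(1975)]{sidak75} \v{S}id\'ak, Z. (1975). A note on C. G. Khatri's and A. Scott's papers on multivariate normal distributions. \emph{Ann. Inst. Statist. Math.} 27, 181--184.
\bibitem[Slepian(1962)]{slepian} Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} 41, 463--501.
\bibitem[Tong(1980)]{tong} Tong, Y. L. (1980). \emph{Probability Inequalities in Multivariate Distributions}. Academic Press.
\bibitem[Wei(2026)]{wei} Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
\bibitem[Yang and Du(2023)]{yangdu} Yang, X. and Du, L. (2023). Multiple testing under high-dimensional dynamic factor models. arXiv:2303.07631.
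\bibitem[Zhang(2026)]{zhang} Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
\end{thebibliography}

\end{document}
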